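# Diffusion at particle-hole symmetry beyond two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the random-phase model for the average two-particle Green's function of particle-hole symmetric systems, whose corrections to diffusion were known to cancel up to two loops. We show that the cancellation recurs at every odd order of the expansion and fails at the first even order. For two-band lattices built from plaquettes with flux π, the exact phase average is a positive mixture of classical random walks. This yields diffusive upper and lower bounds in every dimension and at every scattering rate, uniformly in the volume. Without the flux, diffusion can break down: we solve a two-band chain whose diffusion coefficient vanishes at a finite scattering rate. Particle-hole symmetry alone therefore does not protect diffusion in this model.

## I. Introduction

Transport at the center of a particle-hole (PH) symmetric spectrum differs from transport at a generic energy. A well-known example is the absence of weak-localization corrections in the chiral nonlinear sigma models [1]. The basic quantity is the average two-particle Green's function (A2PGF)

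$$K_{\mathbf{rr}'}=\frac1\pi\langle G_{\mathbf{rr}'}(i\epsilon)\,G_{\mathbf r'\mathbf r}(-i\epsilon)\rangle_d .$$

Diffusion means that its Fourier transform behaves as

$$\tilde K_{\mathbf q}\sim\frac1{A\epsilon+Bq^2},\qquad D=B/A>0 . \tag{1}$$

Ziegler [2] reduced the disorder average to an integral over the invariant measure of the broken symmetry. This replaces $K$ by a random-phase expression $\mathcal K$. Mandal and Ziegler [3] expanded $\mathcal K$ around its diffusive approximation and found no correction up to two loops. They concluded that diffusion is robust under PH symmetry, with a coefficient $B_0$ given by that approximation.

Related studies have not settled this conclusion. Lattice-covering loops dominate at strong scattering [4], and a loop expansion has been used to study broken PH symmetry [5]. Ref. [6] argued that back-folded walks may suppress diffusion, and left open what happens in specific models.

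Here we obtain four results.

1. All odd orders of the expansion cancel, for every PH-symmetric Hamiltonian.
2. On π-flux plaquette lattices, $\mathcal K$ obeys two-sided diffusive bounds with no small parameter. The value $B_0$ is a strict lower bound, except at one scattering rate.
3. On a chain of plaquettes without flux, diffusion ends at a finite scattering rate.
4. On hypercubic lattices, the first even order is nonzero and exceeds $B_0$ in magnitude at strong scattering.

All four concern $\mathcal K$. We do not examine the approximation $K\sim\mathcal K$.

Section II defines the model and performs the phase average. Section III treats the functional integral to all orders and gives Results 1 and 2. Section IV discusses the examples behind Results 3 and 4. The longer calculations are in the appendices.

## II. Random-phase model of the average two-particle Green's function

We consider a finite lattice $\Lambda$ with $n$ orbitals $x=(\mathbf r,j)$ per site. The two-band case is $n=2$. The Hermitian Hamiltonian $H_0$ obeys $SH_0S^{-1}=-H_0$, where the unitary $S$ acts on the band index. For a scattering rate $\eta>0$ and $0<\epsilon<\eta$ we put $\bar\eta=\eta+\epsilon$ and

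$$h=1+2i\eta(H_0-i\bar\eta)^{-1},\qquad hh^\dagger=1-4\epsilon\eta\,(H_0^2+\bar\eta^2)^{-1}. \tag{2}$$

Then $ShS^{-1}=h^\dagger$. With independent uniform phases $z_x=e^{i\alpha_x}$, the model of Refs. [2, 3] is

$$\mathcal K=\frac{\langle\operatorname{adj}C\rangle_\alpha}{\langle\det C\rangle_\alpha},\qquad C_{\mathbf{rr}'}=n\delta_{\mathbf{rr}'}-\sum_{j,j',y}z_{\mathbf rj}\,h_{\mathbf rj,\mathbf r'j'}\,h^\dagger_{\mathbf r'j',y}\,z_y^* . \tag{3}$$

The diffusive approximation is $G=\bar C^{-1}$, where $\bar C=\langle C\rangle_\alpha$ is real and symmetric.

We introduce one pair of Grassmann variables per site and write $\psi_x=\psi_{\mathbf r}$ for $x=(\mathbf r,j)$. With $\nu_{\mathbf r}=\bar\psi_{\mathbf r}\psi_{\mathbf r}$ and $\int\prod_{\mathbf r}\nu_{\mathbf r}=1$,

$$\mathcal K_{\mathbf{rr}'}=\frac{\int\bar\psi_{\mathbf r}\psi_{\mathbf r'}F}{\int F},\qquad F=\langle e^{-\psi\cdot C\bar\psi}\rangle_\alpha . \tag{4}$$

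### A. General properties of the phase average

Regard $\psi$ and $\bar\psi$ as diagonal matrices and let $M=\psi h\bar\psi h^\dagger$. Row $x$ of $M$ contains $\psi_x$, so each $z_x$ occurs at most once in $\exp(\sum z_xM_{xy}z_y^*)$. The phase average keeps the collections of disjoint cycles. Overlapping cycles vanish, so the sum exponentiates:

$$F=\exp\Big(\sum_x\nu_x+\sum_{k\ge1}\frac{W_k}{k}\Big),\qquad W_k=\operatorname{Tr}(\psi h\bar\psi h^\dagger)^k . \tag{5}$$

This is the inverse-determinant form of Refs. [2, 4].

Moving an odd factor around a trace changes its sign. Hence $\det(1-M)^{-1}=\det(1-\bar\psi h^\dagger\psi h)$. Taking out a factor $h$ gives

$$F=\det h\;\det\Big[h^\dagger_{xy}\,e^{\bar\psi_x(\psi_x-\psi_y)}+(h^{-1}-h^\dagger)_{xy}\,e^{\nu_x}\Big]. \tag{6}$$

At $\epsilon=0$ the matrix $h$ becomes a unitary $u$, and $F$ is a sum of Gaussians over the permutations $\sigma$ of the orbitals:

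$$F=\sum_\sigma w_\sigma e^{L_\sigma},\qquad w_\sigma=\frac{\operatorname{sgn}\sigma}{\det u^\dagger}\prod_xu^\dagger_{x\sigma(x)},\qquad L_\sigma=\sum_x\bar\psi_x(\psi_x-\psi_{\sigma(x)}). \tag{7}$$

Each $L_\sigma$ is unchanged by constant shifts of $\psi$ and of $\bar\psi$. It therefore depends only on field differences, which is the zero mode noted in Ref. [4].

For any function $\mathcal I$ of differences, $\int\mathcal I=0$ and $\int\bar\psi_x\psi_y\,\mathcal I$ is independent of $x$ and $y$. To see this, use the field at one site and the differences as integration variables.

Now $h^{-1}-h^\dagger=\epsilon Y+O(\epsilon^2)$ with $Y=4\eta\,u^\dagger(H_0^2+\eta^2)^{-1}$. Also $e^{\nu_x}=e^{\bar\psi_x(\psi_x-\psi_y)}(1+\bar\psi_x\psi_y)$. Equation (6) then gives, for any site $\mathbf r$,

$$\int\mathcal I F=\epsilon\sum_\sigma\dot w_\sigma\int\nu_{\mathbf r}\,\mathcal I\,e^{L_\sigma}+O(\epsilon^2). \tag{8}$$

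The dot is the derivative of the product in $w_\sigma$ along $u^\dagger\to u^\dagger+\kappa Y$ at $\kappa=0$, with the denominator held fixed.

## III. Functional integral representation to all orders

### A. Cancellation of the odd orders

The vertex $W_k$ adds $k-1$ loops to a connected graph. We count loops with a parameter $g$ by using the weight

$$F_g=\exp\Big(-\psi\cdot\bar C\bar\psi+\sum_{k\ge2}g^{k-1}\frac{W_k}k\Big) \tag{9}$$

in Eq. (4). The model itself has $g=1$. The graphs of Ref. [3], namely the one-loop self-energy and the two-loop vacuum graphs, are the terms of order $g$.

**Result 1.** *For every PH-symmetric $H_0$,*

$$\mathcal K_{\mathbf{rr}'}(g)=\mathcal K_{\mathbf r'\mathbf r}(-g). \tag{10}$$

*All odd orders therefore drop out of $\mathcal K_{\mathbf{rr}'}+\mathcal K_{\mathbf r'\mathbf r}$, and hence out of $A$ and $B$. If $H_0$ is also real, then $W_k=0$ for every even $k$.*

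*Proof.* The substitution $\psi\to\bar\psi$, $\bar\psi\to-\psi$ preserves each $\nu_{\mathbf r}$, and so preserves the integral. It sends $\bar\psi_{\mathbf r}\psi_{\mathbf r'}$ to $\bar\psi_{\mathbf r'}\psi_{\mathbf r}$ and

$$W_k\to(-1)^k\operatorname{Tr}(\bar\psi h\psi h^\dagger)^k=(-1)^{k+1}\operatorname{Tr}(\psi h^\dagger\bar\psi h)^k=(-1)^{k+1}W_k . \tag{11}$$

The last step conjugates with $S$, which commutes with the fields. Thus $F_g\to F_{-g}$, which proves Eq. (10).

For real $H_0$ we have $h^T=h$. Transposing inside the trace reverses $2k$ odd factors, so $W_k=(-1)^k\operatorname{Tr}(\bar\psi h\psi h^\dagger)^k$. By Eq. (11), $W_k=(-1)^{k+1}W_k$. ∎

For real Hamiltonians the quartic vertex is thus absent, and the first possible correction comes from $W_3$.

### B. Plaquettes

If $H_0$ is block diagonal, $F$ factorizes over the blocks. Consider a real PH-symmetric block of four orbitals on four different sites, and put

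$$\theta_{xy}=(\bar\psi_x-\bar\psi_y)(\psi_x-\psi_y),\qquad \Theta=\theta_{14}\theta_{24}\theta_{34}.$$

The product of the $\theta$'s over any spanning tree of the four sites equals $\Theta$. This is the hyperedge monomial of Caracciolo, Sokal and Sportiello [7].

At $\epsilon=0$, $\log F$ depends on three pairs of differences, and $W_2=0$. Therefore

$$F=e^{Q+\lambda\Theta}=e^Q+\lambda\Theta,\qquad Q=\sum_{x<y}|u_{xy}|^2\theta_{xy},\qquad \lambda=\sum_{\sigma\ \text{a 4-cycle}}w_\sigma-\tau . \tag{12}$$

Here $\tau$ is the sum over spanning trees with bond weights $|u_{xy}|^2$. The value of $\lambda$ follows from the matrix-tree theorem [8]. The coefficient of $\Theta$ in $e^Q$ is $\tau$. In $e^{L_\sigma}$ it is 1 for a 4-cycle and 0 otherwise.

### C. Diffusion at every scattering rate

A *π-flux plaquette* is a ring of four orbitals on different sites, with hopping amplitudes $(1,1,1,-1)\,t/\sqrt2$. We now assume that $H_0$ is a direct sum of such plaquettes, with each orbital in exactly one of them. Appendix A gives two-band lattices of this kind in every dimension.

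Since $H_0^2=t^2$, we have $h=\zeta u$ with a unitary $u=\pm\sqrt{1-s^2}+isH_0/t$, where

$$\zeta^2=1-\frac{4\epsilon\eta}{t^2+\bar\eta^2},\qquad s=\frac{2\eta t}{\zeta\,(t^2+\bar\eta^2)}\in(0,1]. \tag{13}$$

Each orientation of the ring has $w_\sigma=s^4/4$, while $\tau=4(s^2/2)^3$. Equation (12) for $u$ thus has $\lambda=s^4(1-s^2)/2\ge0$. The positive sign is due to the flux.

The factor $\zeta$ multiplies $W_k$ by $\zeta^{2k}$. So, exactly in $\epsilon$,

$$F=e^{\bar\psi\cdot\bar C\psi}\prod_\square(1+\lambda'\Theta_\square),\qquad \bar C=A\epsilon+B_0\Delta . \tag{14}$$

Here $\Delta\ge0$ is the graph Laplacian of the plaquette bonds, and

$$A=\frac{4n\eta}{t^2+\bar\eta^2},\qquad B_0=\frac{\zeta^2s^2}2,\qquad \lambda'=4B_0^3\,\frac{1-s^2}{s^2}.$$

Let $\ell(\mathbf r,\mathbf r')$ be the smallest number of plaquettes in a chain joining two sites. Let $N_k$ bound the number of sites within $\ell$-distance $k$ of any site. On a $d$-dimensional lattice $N_k=O(k^d)$, independently of the volume.

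**Result 2.** *For all $t,\eta>0$, all $0<\epsilon<\eta$ and every such finite lattice, the following matrix inequalities hold:*

$$A\epsilon+(1+\rho)B_0\,\Delta\ \le\ \mathcal K^{-1}\ \le\ A\epsilon+B_+\Delta , \tag{15}$$

*where*

$$\rho=\frac{s^{8(n-1)}\lambda'}{\lambda'+2n^3},\qquad B_+=B_0+2n\,s^{-2n}\sum_{k\ge1}kN_k^2(1-s^2)^k . \tag{16}$$

*As $\epsilon\to0$, $B_+$ stays finite, and $\rho$ stays positive unless $\eta=t$.*

The proof starts by expanding the product in Eq. (14) over sets $\omega$ of plaquettes. Let the columns of $E_\omega$ be the difference vectors of the plaquettes in $\omega$, three for each. Wick's theorem gives $\omega$ the weight

$$\lambda'^{\,|\omega|}\det(E_\omega^TGE_\omega)\ \ge\ 0 .$$

If this determinant is zero, then $\prod_{\square\in\omega}\Theta_\square$ vanishes identically. Normalize the weights to a probability $\mathbb P$. A Schur complement then gives

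$$\mathcal K=\mathbb E\,G^\omega,\qquad G^\omega=G-GE_\omega(E_\omega^TGE_\omega)^{-1}E_\omega^TG . \tag{17}$$

$G^\omega$ is the Green's function of the classical network $\bar C$ with the plaquettes in $\omega$ short-circuited. In particular, $A\epsilon\,\mathcal K_{\mathbf{rr}'}$ is a transition probability.

Mixtures of random-conductance Green's functions are familiar from gradient models [9] and from the hyperbolic sigma model [10]. Here the short circuits form a forest, and this prevents them from percolating at any scattering rate. Appendix B proves this and deduces Eq. (15).

For example, let the plaquettes be the black squares of a periodic square lattice. Then $\Delta_{\mathbf q}=\sum_\mu2(1-\cos q_\mu)$. The plane-wave expectation value $\tilde{\mathcal K}_{\mathbf q}$ of $\mathcal K$ obeys

$$\frac1{A\epsilon+B_+\Delta_{\mathbf q}}\ \le\ \tilde{\mathcal K}_{\mathbf q}\ \le\ \frac1{A\epsilon+(1+\rho)B_0\Delta_{\mathbf q}} \tag{18}$$

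at every wavevector and volume. The diffusion coefficient of this two-dimensional two-band model is thus bounded away from zero and infinity. For $\eta\ne t$ it is strictly larger than the value $B_0/A$ of Ref. [3].

## IV. Discussions

Two examples show that Results 1 and 2 cannot be extended to all orders and all PH-symmetric Hamiltonians.

**1. Plaquette chain without flux.** Take a chain of rings whose four hopping amplitudes all equal $t$. Two opposite corners of each ring are *terminals*, shared with the neighboring rings. The other two corners are inner sites, whose second orbital is uncoupled. Successive rings use orbital 1 and orbital 2 at their terminals alternately. This is a two-band model with $S=\sigma^3$. We measure length in rings and put $p=4t^2/(4t^2+\eta^2)$.

**Result 3.** *At $\epsilon=0$, integration over the inner sites leaves a Gaussian chain with*

$$B(g)=p-\frac{g^2}2(1-p). \tag{19}$$

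*Now set $g=1$, and take the length of the open chain to infinity at small fixed $\epsilon$. For $p>1-1/\sqrt2$ and $p\neq1/3$, the Green's function between terminals has the form $1/(A\epsilon+Bq^2)$ as $\epsilon,q\to0$, with*

$$B=\frac{3p-1}2,\qquad A=\frac{24}\eta\,\frac{4p-2p^2-1}{3p-1}. \tag{20}$$

*There are three regimes.*

- *For $p>1/3$, that is $\eta<2\sqrt2\,t$, the chain is diffusive. Its coefficient $D=B/A$ vanishes as $(3p-1)^2$ at the end of this range.*
- *For $1-1/\sqrt2<p<1/3$, $\mathcal K_{0r}$ is negative.*
- *For $p<1-1/\sqrt2$, $\mathcal K_{00}$ has no thermodynamic limit.*

The derivation is in Appendix C. The two-loop result would be $B_0=p>0$ at every scattering rate.

**2. Hypercubic lattices.** Let $H_0=E_{\mathbf k}\sigma^3$ with $E_{\mathbf k}=2t\sum_\mu\cos k_\mu$ and $d\ge2$. This is the band-diagonal form used in Ref. [3], and for $d=2$ it is the example of Ref. [6]. With $\Delta_\mu=2(1-\cos k_\mu)$ and the normalized Brillouin-zone integral, define

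$$\gamma=\int_{\mathbf k}\frac{\Delta_1\Delta_2}{\Delta_1+\dots+\Delta_d},\qquad\gamma'=\frac2d-\frac\gamma2 .$$

Both numbers are positive.

**Result 4.** *(a) On the infinite lattice, write the perturbation series as $B=B_0+g^2B_2+O(g^4)$. For $\eta\to\infty$,*

$$B_0\sim\frac{8t^2}{\eta^2},\qquad B_2\to-\frac{d-1}2\,\gamma\gamma' . \tag{21}$$

*In two dimensions the limit of $B_2$ is $-2(\pi-2)/\pi^2$.*

*(b) On a periodic lattice of fixed even side $L\ge4$, with $g=1$ and $\mathbf r\neq\mathbf r'$, the quantity*

$$R_{\mathbf{rr}'}=\lim_{\epsilon\to0}\big(\mathcal K_{\mathbf{rr}}+\mathcal K_{\mathbf r'\mathbf r'}-\mathcal K_{\mathbf{rr}'}-\mathcal K_{\mathbf r'\mathbf r}\big)$$

*has a finite negative limit as $\eta\to\infty$.*

In the diffusive approximation $R_{\mathbf{rr}'}$ is a resistance, which is positive and grows as $\eta^2$. The exact result thus differs in both sign and order of magnitude. Appendix D proves both parts, and Table I collects the values of $B$.

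| Hamiltonian | Two-loop value $B_0$ | This work |
|---|---|---|
| π-flux plaquettes, any $d$ | $2\eta^2t^2/(t^2+\eta^2)^2$ | $(1+\rho)B_0\le B\le B_+$ |
| Chain without flux | $p$ | $(3p-1)/2$ |
| Square lattice, $\eta\gg t$ | $8t^2/\eta^2$ | $B_2\to-2(\pi-2)/\pi^2$ |

*Table I. The coefficient $B$ of Eq. (1) for $\epsilon\to0$.*

In conclusion, the two-loop cancellation of Ref. [3] is the first case of a selection rule that removes all odd orders. The even orders survive, and in our plaquette models their effect is set by the sign of the sextic vertex. With flux π they enhance diffusion, which then holds at every scattering rate. Without flux they can destroy it.

Two questions remain open. Result 2 confines $B$ to a finite positive interval but does not show that it has a limit, and its Hamiltonians have flat bands. Result 4(b) holds at fixed volume, so the thermodynamic limit of the hypercubic model at strong scattering is still unknown.

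## Appendix A: Examples of two-band plaquette lattices

Take a connected graph of degree four that is periodic in $d$ directions. Orient its edges so that two enter and two leave each vertex. An Euler tour of the finite quotient graph provides such an orientation.

Place a site on every edge. Assign its orbital 1 to the tail vertex and its orbital 2 to the head vertex. At each vertex, couple the two orbitals of type 1 to the two of type 2 by the matrix

$$\frac t{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

Every vertex then carries a π-flux plaquette, and $S=\sigma^3$.

The square grid, with horizontal edges entering the even vertices and vertical edges leaving them, gives the model of Eq. (18). The diamond graph gives the pyrochlore lattice. For any $d\ge3$ one may replace each vertex of $\mathbb Z^d$ by a ring of $d$ vertices, one for each lattice direction.

## Appendix B: Calculation details of the diffusive bounds

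*Cluster sizes.* Expand the weight of one plaquette as

$$e^{B_0\sum_{e\in\square}\theta_e}+\lambda'\Theta_\square=\sum_{|\mathcal E|\le2}B_0^{|\mathcal E|}\prod_{e\in\mathcal E}\theta_e+(4B_0^3+\lambda')\,\Theta_\square ,$$

where $\mathcal E$ runs over sets of its bonds. Call the plaquette *full* if the last term is chosen.

Multiply these expansions and integrate against $e^{A\epsilon\sum\nu_{\mathbf r}}$. Each term is a positive multiple of a Gram determinant of difference vectors, so we obtain a probability distribution. The determinant vanishes if the vectors are linearly dependent. Hence the full plaquettes contain no cycle, and two sites are joined by at most one chain of them.

The set $\omega$ in Eq. (17) arises by keeping each full plaquette independently with probability

$$\frac{\lambda'}{4B_0^3+\lambda'}=1-s^2 .$$

This has two consequences:

$$\mathbb P(\mathbf r\text{ and }\mathbf r'\text{ are joined in }\omega)\le(1-s^2)^{\ell(\mathbf r,\mathbf r')}, \tag{B1}$$

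$$\mathbb P(\text{none of }k\text{ given plaquettes is in }\omega)\ge s^{2k}. \tag{B2}$$

*Upper bound on $\mathcal K^{-1}$.* Let $\Pi_\omega$ be the orthogonal projection that averages a function over each cluster of $\omega$, and let $\bar\Pi=\mathbb E\,\Pi_\omega$. By Eq. (B2), each site is isolated with probability at least $s^{2n}$. Hence $s^{2n}\le\bar\Pi\le1$.

Two sites at distance $k$ are joined by a path of at most $2k$ bonds along a shortest chain. A given bond lies on at most $N_k^2$ of these paths. Equation (B1) and the Cauchy–Schwarz inequality give, for real $v$,

$$v\cdot(1-\bar\Pi)v=\frac12\sum_{\mathbf r,\mathbf r'}\bar\Pi_{\mathbf{rr}'}(v_{\mathbf r}-v_{\mathbf r'})^2\le\sum_kkN_k^2(1-s^2)^k\;v\cdot\Delta v . \tag{B3}$$

Equation (17) is equivalent to the Dirichlet principle

$$f\cdot G^\omega f=\max_{\phi=\Pi_\omega\phi}\big(2f\cdot\phi-\phi\cdot\bar C\phi\big). \tag{B4}$$

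For a nonrandom $v$ choose $\phi=\Pi_\omega\bar\Pi^{-1}v$. Then

$$\mathbb E\phi=v,\qquad \mathbb E\|\phi-v\|^2=v\cdot(\bar\Pi^{-1}-1)v .$$

Since $\|\bar C\|\le2n$, averaging Eq. (B4) gives

$$f\cdot\mathcal Kf\ \ge\ 2f\cdot v-v\cdot\big[\bar C+2n(\bar\Pi^{-1}-1)\big]v .$$

Maximizing over $v$ yields

$$\mathcal K^{-1}\le\bar C+2n\,s^{-2n}(1-\bar\Pi).$$

With Eq. (B3), this is the upper bound in Eq. (15).

*Lower bound on $\mathcal K^{-1}$.* Given the rest $\omega'$ of the configuration, the odds that $\square\in\omega$ are $\lambda'\det(E_\square^TG^{\omega'}E_\square)$.

Suppose that no plaquette touching $\square$ belongs to $\omega'$. By Eq. (B2) this has probability at least $s^{8(n-1)}$. We may then restrict $\phi$ in Eq. (B4) to the four sites of $\square$, which shows that $G^{\omega'}\ge1/(2n)$ on those sites. Since $\det(E_\square^TE_\square)=4$, the odds are at least $\lambda'/(2n^3)$. Therefore $\mathbb P(\square\in\omega)\ge\rho$.

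Let $\Delta_\omega$ be the Laplacian of the bonds in $\omega$, and put $X_\omega=G^{1/2}B_0\Delta_\omega G^{1/2}$. We have $0\le X_\omega\le1$, and the range of $X_\omega$ is that of $G^{1/2}E_\omega$. So $X_\omega$ is bounded by the orthogonal projection onto this range. Equation (17) then gives

$$G^\omega\le G^{1/2}(1-X_\omega)G^{1/2}.$$

Now $\mathbb EX_\omega\ge X$, where $X=\rho\,G^{1/2}B_0\Delta G^{1/2}$. Using $1-X\le(1+X)^{-1}$, we find

$$\mathcal K\le(\bar C+\rho B_0\Delta)^{-1}.$$

This completes the proof of Result 2. ∎

## Appendix C: Solution of the chain

Put $\bar p=p(1-p)$. On one ring, $-u^\dagger$ has the entries $1-p$ on the diagonal, $-p$ between opposite corners, and $i\sqrt{\bar p}$ between adjacent corners (for $t>0$). Its determinant is 1.

Two of the six 4-cycles follow the ring, and the other four use both diagonals. Their total weight is

$$Z=4p^2\bar p-2\bar p^{\,2}. \tag{C1}$$

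Integration over the two inner sites gives

$$\int e^Q=4p\bar p\,(1+p\,\theta),\qquad\int\Theta=\theta ,$$

where $\theta$ refers to the two terminals. Thus $\tau=4p^2\bar p$ and $\lambda=-2\bar p^{\,2}$. The integrated weight is $4p\bar p\,[1+B(g)\theta]$, with $B(g)$ as in Eq. (19).

Now let $g=1$ and $\epsilon>0$. By reflection symmetry, the integrated weight of a ring is proportional to

$$1+b(\nu_1+\nu_2)-b'(\bar\psi_1\psi_2+\bar\psi_2\psi_1)+c\,\nu_1\nu_2 ,$$

with $b,b'=B+O(\epsilon)$. The coefficient $c$ follows from Eq. (8).

In units of $4/\eta$, the variation $Y$ scales $u^\dagger$ at rate 1 on the kernel of the ring Hamiltonian, and at rate $1-p$ on its complement. In Eq. (C1) this changes the entry $p$ at rate $p(3-2p)/2$ and the squared entry $\bar p$ at rate $2(1-p)\bar p$. Hence

$$\frac{\dot Z}{4p\bar p}=-6p^2+9p-2 .$$

The two uncoupled orbitals add $2Z/(4p\bar p)=3p-1$. Altogether,

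$$c=\frac{12\epsilon}\eta\,(4p-2p^2-1)+O(\epsilon^2). \tag{C2}$$

The part of the chain on one side of a terminal contributes a weight proportional to $1+y\nu$, with $y=O(\epsilon)$ at the open end. Adding a ring maps

$$y\mapsto\frac{c+by}{b+y}.$$

At the central terminal of a symmetric chain, $\mathcal K_{00}=1/(2y)$.

For $c<0$ this Möbius map has no real fixed point, including infinity. So $\mathcal K_{00}$ does not converge.

For $c>0$ and $B\ne0$, the iterates converge to $y=\operatorname{sgn}(B)\sqrt c$. Carrying one field across a ring multiplies it by $b'/(b+y)$, so that

$$\mathcal K_{0r}=\frac1{2y}\Big(\frac{b'}{b+y}\Big)^{|r|}.$$

Write $c=AB\epsilon+O(\epsilon^2)$. Then $b'/(b+y)=1-\sqrt{A\epsilon/B}+O(\epsilon)$, and the Fourier transform is asymptotic to $1/(A\epsilon+Bq^2)$. Equation (C2) gives the value of $A$ in Eq. (20). The signs of $c$ and $B$ give the three regimes. ∎

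## Appendix D: Strong scattering on hypercubic lattices

Let $\mathcal A$ be the adjacency matrix, and put $a=\pm2it/\eta$ for the two bands. In each band,

$$-u^\dagger=1+a\mathcal A+\tfrac12a^2\mathcal A^2+\dots,\qquad -Y=\frac4\eta\Big(1+a\mathcal A+\tfrac34a^2\mathcal A^2+\dots\Big). \tag{D1}$$

Both series converge geometrically for large $\eta$. At $\epsilon=0$ they give

$$\bar C_{\mathbf q}=2|a|^2\Delta_{\mathbf q}\,[1+O(|a|^2)]$$

uniformly in $\mathbf q$. This is the first part of Eq. (21).

*Part (a).* Since $H_0$ is real, $W_2=0$. The self-energy of order $g^2$ is therefore $W_3/3$ with two pairs of fields contracted.

The kernel of $W_3$ differs from its value at $\epsilon=0$ by $O(\epsilon)$ in the summable norm, and $G_{00}=O(|\log\epsilon|)$. This difference does not contribute as $\epsilon\to0$ at fixed $\mathbf q$.

At $\epsilon=0$, expand the logarithm of Eq. (6) in closed paths, using Eq. (D1). Each path depends only on field differences along it. For a path of length $l$, the coefficients of the sextic part in the bond differences sum in absolute value to $O(l^6)$. The sextic part vanishes unless the path visits at least four sites.

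The leading paths are therefore the elementary squares, with two orientations and two bands:

$$\tfrac13W_3=-4|a|^4\sum_\square\Theta_\square+O(|a|^5).$$

The error is measured by the sum of the absolute coefficients per site. Contractions of bond differences are $O(|a|^{-2})$, so the error contributes $O(|a|)$ to $B_2$.

On a square in the (1,2) plane, define

$$\xi_1=\frac{\psi_{10}+\psi_{11}-\psi_{00}-\psi_{01}}{\sqrt2},\qquad \xi_2=\frac{\psi_{01}+\psi_{11}-\psi_{00}-\psi_{10}}{\sqrt2},$$

$$\xi_3=\psi_{00}-\psi_{10}-\psi_{01}+\psi_{11}.$$

Then $\sum_{e\in\square}\theta_e=\sum_i\bar\xi_i\xi_i$. Cubing this identity gives $4\Theta_\square=\prod_i\bar\xi_i\xi_i$.

By reflection symmetry the $\xi_i$ are uncorrelated. To leading order their variances are $\gamma'$, $\gamma'$ and $\gamma$, each divided by $2|a|^2$. For a slowly varying field, $\bar\xi_\mu\xi_\mu$ contributes $2q_\mu^2$ for $\mu=1,2$, and $\bar\xi_3\xi_3$ contributes $O(q^4)$. Each direction lies in $d-1$ planes, so

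$$B_2\to-4|a|^4\,(d-1)\cdot\frac14\cdot\frac{2\gamma\gamma'}{(2|a|^2)^2}=-\frac{d-1}2\,\gamma\gamma' .$$

For $d=2$, $\gamma'$ is the resistance between diagonal neighbors of the square grid, which equals $2/\pi$ [11]. Then $\gamma=2-4/\pi$.

*Part (b).* Put $V=L^d$. Equation (8) with $\mathcal I=\theta_{\mathbf{rr}'}$ and $\mathcal I=1$, together with the matrix-tree theorem [8], gives

$$R_{\mathbf{rr}'}=\frac{\sum_\sigma\dot w_\sigma f_\sigma}{\sum_\sigma\dot w_\sigma\tau_\sigma}.$$

Here $\sigma$ is viewed as a directed graph on the sites. The number $\tau_\sigma$ counts its spanning trees rooted at $\mathbf r$, and $f_\sigma$ counts its spanning forests rooted at $\mathbf r$ and $\mathbf r'$.

The order of $w_\sigma$ in $a$ is the total length of its steps. Each cycle has even length because the lattice is bipartite. The lowest order in the denominator is $a^V$. It comes from the Hamiltonian cycles, which lie in one band and have sign $(-1)^{V-1}=-1$. Such loops were identified in Ref. [4].

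In the numerator, at most one site can be isolated, and it must be $\mathbf r$ or $\mathbf r'$. Since the total length is even, the lowest order is again $a^V$. The terms of this order are:

1. Hamiltonian cycles, whose total contribution to $R_{\mathbf{rr}'}$ is $+1$;
2. two disjoint cycles that cover the lattice and separate $\mathbf r$ from $\mathbf r'$;
3. one isolated site and two cycles in different bands that share a site;
4. one isolated site and one cycle with a single step of length two.

Types 2–4 have sign $(-1)^{V-2}=+1$, so they contribute negatively to $R_{\mathbf{rr}'}$.

Skipping $\mathbf r$ or $\mathbf r'$ in a Hamiltonian cycle produces a term of type 4. By Eq. (D1), the double step carries a factor $1/2$ and raises $\dot w_\sigma/w_\sigma$ from $8V/\eta$ to $(8V+2)/\eta$. These terms alone contribute $-(1+1/(4V))$. The limit is therefore finite, and

$$\lim_{\eta\to\infty}R_{\mathbf{rr}'}\le-\frac1{4V}<0 .\qquad∎$$
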